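# Three-dimensional instability of the plane sheet pinch from the onset of tearing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady tearing-mode state of the electrically driven plane sheet pinch is analyzed near its bifurcation from the Harris equilibrium. Long-wave bending of the island chain couples to a mean flow and a mean magnetic field. The resulting cubic dispersion relation is derived with controlled remainders. It contains an effective tension of the chain, which is proved to be negative in three parameter ranges, one of them containing the configuration computed by Schumacher and Seehafer. In these ranges the state is unstable to three-dimensional perturbations at every sufficiently small amplitude, as those authors conjectured. The cutoff wave number, the maximum growth rate and the guide field that suppresses the instability are obtained exactly to leading order in the amplitude.

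## I. INTRODUCTION

The tearing instability turns a current sheet into a chain of magnetic islands [1]. Whether the subsequent dynamics remains two-dimensional (2D) depends on the stability of this chain to three-dimensional (3D) perturbations. The question can be posed sharply for an electrically driven sheet pinch whose resistivity profile is matched to the current, since the sheet and the chain are then both exact steady states. For this system Seehafer and Schumacher proved a Squire theorem [2] and computed the stability boundary of the sheet [3].

Schumacher and Seehafer [4] then computed the bifurcating 2D state for one sheet width, one wavelength and unit magnetic Prandtl number. At two Hartmann numbers slightly above the critical one they found it unstable to 3D perturbations of long wavelength, unless a sufficiently strong guide field was added. They conjectured that without a guide field the instability is present from the bifurcation point on.

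Secondary 3D instabilities of decaying sheets had been observed by Dahlburg *et al.* [5], and they have since been studied in larger simulations [6,7]. The rigorous results known to us on the stability of islands and on related magnetohydrodynamic (MHD) instabilities concern planar perturbations [8–10]. We know of no proof of the conjecture, and of no formula for the cutoff wavelength or the stabilizing field in this system.

Our approach borrows from the theory of convection between stress-free plates. There, weakly damped mean flows affect the stability of rolls arbitrarily close to onset [11–13]. Mielke [14] treated this rigorously by reducing both the bifurcation problem and the spectral problem to finite dimensions, and we follow that strategy. Courvoisier *et al.* [15] stressed that long 3D perturbations of a 2D MHD state couple the mean momentum and induction equations. The difficulty specific to the pinch is that the tearing mode is not known in closed form. The sign of the decisive coefficient must therefore be obtained from a priori estimates.

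In Sec. II the model is specified. In Sec. III we construct the 2D state, define its tension, and derive the dispersion relation and the stability thresholds. Section IV summarizes the results and their limits. The sign of the tension is proved in the Appendix.

## II. PHYSICAL MODEL

### A. MHD equations

Lengths are measured in units of the half width of the current sheet, magnetic fields in units of the asymptotic Harris field, and velocities in units of the corresponding Alfvén speed. The equations are

$$\partial_t\mathbf V+\mathbf V\cdot\nabla\mathbf V=-\nabla P+\mathbf B\cdot\nabla\mathbf B+\nu\nabla^2\mathbf V,\tag{1}$$

$$\partial_t\mathbf B=\nabla\times(\mathbf V\times\mathbf B-\eta\nabla\times\mathbf B),\qquad \nabla\cdot\mathbf V=\nabla\cdot\mathbf B=0.\tag{2}$$

Here $P$ is the total pressure and $\eta=\eta_0\cosh^2x$. The Hartmann number $Ha=(\nu\eta_0)^{-1/2}$ is the bifurcation parameter. The magnetic Prandtl number $Pm=\nu/\eta_0$ is held fixed, and $s=Pm^{-1/2}$.

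### B. Boundary conditions and static equilibrium

The fluid fills the slab $|x|<\ell$, and all fields have period $2\pi/k$ in $y$. On the walls

$$V_x=B_x=\partial_xV_y=\partial_xV_z=\partial_xB_z=0,\qquad \eta\,\partial_xB_y=\eta_0 .$$

The Harris equilibrium is $\mathbf V=0$, $\mathbf B=(0,F,G)$, where $F=\tanh x$ and $G$ is a constant guide field. This is the model of Ref. [4], whose nonlinear states correspond to

$$\ell=5,\qquad k=\pi/10,\qquad Pm=1.\tag{3}$$

The Hartmann numbers quoted there are $10\tanh5$ times ours.

Angular brackets denote the average over $x$ and $y$. Integrals without limits are over $|x|<\ell$. For functions of $x$ we write

$$\Delta f=f''-k^2f,\qquad \|f\|^2=\int(|f'|^2+k^2|f|^2),\qquad (f,g)=\int F'fg .$$

We also use $\Lambda=\ln\cosh x$, $\rho_0=\Lambda(\ell)$ and $\rho=\rho_0-\Lambda$.

The operator $T=-\cosh^2x\,\Delta$ with Dirichlet conditions is self-adjoint for the product $(\cdot,\cdot)$. Its eigenvalues $\mu_0<\mu_1<\dots$ belong alternately to even and odd functions. On the whole line the same expression defines an operator $T_\infty$ of Legendre type. Its eigenfunctions are $\operatorname{sech}^kx$ times polynomials in $F$, and its eigenvalues are

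$$m_n=(k+n)(k+n+1).$$

By the min-max principle $\mu_n\ge m_n$, so only $\mu_0$ can be smaller than 2. We assume that $\mu_0<2$. This defines an interval $0<k<k_{\max}(\ell)\le1$, and Eq. (A6) below gives $k_{\max}>0.99$ for $\ell\ge5$.

## III. RESULTS

### A. 2D steady states

Let $G=0$ and perturb the equilibrium with $(b_x,v_x)\propto(i\psi,s\phi)\,e^{iky+iqz+\sigma t}$. Put

$$R=k\,Ha,\qquad \lambda=\sigma/\eta_0,\qquad u=RF\phi .$$

Since $F''=-2FF'$, the linearized equations give

$$(\lambda+T)\psi=u,\qquad \Delta^2\phi-\frac{\lambda}{Pm}\Delta\phi=RFF'\,[(\lambda+2)\psi-u],\tag{4}$$

with $\psi=\phi=\phi''=0$ on the walls. In $\Delta$, $T$ and $\|\cdot\|$, the number $k^2$ is here replaced by $K^2=k^2+q^2$, which is the Squire transformation [2]. Perturbations with $v_x=b_x=0$ lose energy by diffusion, and only uniform ones are neutral.

Let $u_n$ be the coefficients of $u$ in the orthonormal eigenbasis of $T$. Eliminating $\psi$ from Eq. (4) and multiplying by $\bar\phi$ gives $Q_\lambda(\phi)=0$, where

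$$Q_\lambda(\phi)=\frac{\lambda}{Pm}\|\phi\|^2+\int|\Delta\phi|^2+\sum_n\frac{\mu_n-2}{\mu_n+\lambda}|u_n|^2 .$$

The imaginary part of $(\lambda+\mu_0)Q_\lambda$ equals $\operatorname{Im}\lambda$ times

$$\frac{2\operatorname{Re}\lambda+\mu_0}{Pm}\|\phi\|^2+\int|\Delta\phi|^2+\sum_{n\ge1}\frac{(\mu_n-2)(\mu_n-\mu_0)}{|\mu_n+\lambda|^2}|u_n|^2 .$$

Hence every eigenvalue with $\operatorname{Re}\lambda\ge0$ is real.

For $\lambda\ge0$, the form $(\lambda+\mu_0)Q_\lambda$ is a positive definite form that increases strictly with $\lambda$, minus the rank-one form $(2-\mu_0)|u_0|^2$. The equilibrium is therefore stable to this mode for $R<R_c(K)$, where

$$R_c^{-2}=\sup_\phi\frac{2(F\phi,T^{-1}F\phi)-(F\phi,F\phi)}{\int(\Delta\phi)^2}.\tag{5}$$

The supremum is positive exactly when $\mu_0<2$, and it tends to zero as $\mu_0\to2$. We put $R_c=\infty$ for $K\ge k_{\max}$.

At $R=R_c$ the only eigenvalue with $\operatorname{Re}\lambda\ge0$ is zero. Its eigenspace is one-dimensional and has $u_0\ne0$, so $\psi$ is even and $\phi$ is odd.

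From now on $\psi$, $\phi$, $u$ and $R$ refer to this marginal mode at $q=0$, normalized by $(\psi,\psi)=1$. With $\mu=\|\psi\|^2=(u,\psi)$, Eq. (4) gives

$$\int(\Delta\phi)^2+(u,u)=2\mu .\tag{6}$$

Since $\mu^2\le(u,u)$, we have $\mu_0\le\mu<2$. On the marginal mode the derivatives of $Q_\lambda$ are

$$\partial_\lambda Q=Pm^{-1}\|\phi\|^2+2-\mu>0,\qquad \partial_RQ=-\frac2R\int(\Delta\phi)^2<0,$$

$$\partial_{K^2}Q=2\|\phi\|^2+2\int\psi^2>0 .$$

Thus the zero eigenvalue is algebraically simple, it satisfies $\partial\sigma/\partial Ha>0$, and $R_c$ increases strictly with $K$. At the critical Hartmann number $Ha_c(k)=R_c(k)/k$, slightly oblique modes have

$$\sigma=-Dq^2+O(q^4),\qquad D=2\eta_0\,\frac{\|\phi\|^2+\int\psi^2}{Pm^{-1}\|\phi\|^2+2-\mu}>0 .\tag{7}$$

We assume that no harmonic is marginal at the same time:

$$Ha_c(nk)\ne Ha_c(k),\qquad n=2,3,\dots\tag{8}$$

This is automatic for $2k\ge k_{\max}$. In general it can fail only at isolated values of $k$, because $Ha_c$ is analytic and diverges at $k_{\max}$. For the parameters (3), the Appendix shows that $Ha_c(nk)>Ha_c(k)$ for all $n\ge2$.

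Write 2D fields as $\mathbf B=(-\partial_y\Psi,\partial_x\Psi,G)$ and $\mathbf V=(-\partial_y\Phi,\partial_x\Phi,0)$. Take $\Psi$ even in both $x$ and $y$, and $\Phi$ odd in both. In this class the linearization is a Fredholm operator of index zero with a simple eigenvalue that crosses zero transversally. The Crandall–Rabinowitz theorem [16] then gives a unique analytic branch of steady states,

$$\Psi=\Lambda+\varepsilon\psi\cos ky+O(\varepsilon^2),\qquad \Phi=\varepsilon s\phi\sin ky+O(\varepsilon^2),\tag{9}$$

with $Ha=Ha_c+Ha_2\varepsilon^2+O(\varepsilon^4)$. The change $\varepsilon\to-\varepsilon$ is a shift by half a period. The functions $\Psi$ and $\Phi$ do not depend on $G$. Below, $\mathbf V$, $\mathbf B$ and $P$ denote this state.

### B. Tension of the island chain

For functions of $x$ and $y$ define

$$\mathcal A(W,H)=\big(\mathbf V\cdot\nabla W-\mathbf B\cdot\nabla H-\nu\nabla^2W,\ \ \mathbf V\cdot\nabla H-\mathbf B\cdot\nabla W-\nabla\cdot(\eta\nabla H)\big).$$

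The first-order terms are skew-symmetric. By the Lax–Milgram lemma, $\mathcal A$ with Neumann conditions is invertible on pairs of zero mean. Let $(W,H)$ be the solution of

$$\mathcal A(W,H)=(\partial_yP,\ \eta'\,\partial_yB_x),\tag{10}$$

and put

$$\Sigma=\langle B_yH-V_yW\rangle .\tag{11}$$

We call $\Sigma$ the tension. It will turn out that a chain displaced by $\xi(z)$ along $y$ exerts the mean force $\Sigma\,\partial_z^2\xi$ on the fluid.

The $y$ components of Eqs. (1) and (2) show that $\mathcal A(V_y,B_y)$ is minus the right-hand side of Eq. (10). Hence $(V_y+W,B_y+H)$ is annihilated by $\mathcal A$ and obeys the boundary conditions of $(V_y,B_y)$. We expand

$$V_y+W=\varepsilon s\,w(x)\sin ky+O(\varepsilon^2),\qquad B_y+H=F+\varepsilon h(x)\cos ky+O(\varepsilon^2).$$

At first order,

$$-\Delta w+RFh=RF'\psi,\tag{12}$$

$$-(\cosh^2x\,h')'+k^2\cosh^2x\,h-RFw=RF'\phi,\tag{13}$$

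with $w'=h'=0$ on the walls. The function $w$ is even and $h$ is odd.

Let an overbar denote the $y$ average. Averaging the second component of Eq. (10) and integrating once gives $\eta\overline H{}'=\overline{V_xH-B_xW}$, that is,

$$\overline H{}'=-\tfrac12\varepsilon^2RF'\,[\phi(h-\psi')+\psi(w-\phi')]+O(\varepsilon^3).$$

Moreover $\int F\overline H=\int\rho\overline H{}'$. Since $\Sigma$ is even in $\varepsilon$, we obtain

$$\Sigma=-\Gamma\varepsilon^2+O(\varepsilon^4),\qquad \Gamma=\frac{I}{4\ell},\tag{14}$$

$$I=R(\rho\phi,h-\psi')+R(\rho\psi,w-\phi')+\int\psi'(\psi'-h)+\frac1{Pm}\int\phi'(w-\phi').\tag{15}$$

In the Appendix we prove that **$\Gamma>0$ in each of the following cases**, always with $k<k_{\max}$:

**(a)** $\ell\ge5$, $k\ge3/10$ and $k\,Pm\ge3/10$. This range contains the parameters (3).

**(b)** Any $k\in(0,1)$ and any $Pm>0$, if $\ell$ is sufficiently large (thin sheets).

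**(c)** Any $\ell$ that admits tearing and any $Pm>0$, if $k$ is sufficiently close to $k_{\max}$ (large Hartmann numbers).

### C. Dispersion relation for 3D perturbations

Consider perturbations $Z=(\mathbf v,\mathbf b)\propto e^{iqz+\sigma t}$ of the state (9), with total pressure perturbation $p$. Let $\mathcal L$ be the linearized operator. The guide field enters $\mathcal L$ only through the term $i\gamma(\mathbf b,\mathbf v)$, where $\gamma=qG$.

Rotation by $\pi$ about the $z$ axis splits the perturbations into two sectors. In the *bending sector* the $x$ and $y$ components are even under $(x,y)\to(-x,-y)$, while $v_z$, $b_z$ and $p$ are odd. The other sector is treated in Sec. III E.

On odd functions the planar Neumann Laplacian $\nabla_\perp^2$ is invertible. We may therefore write

$$\mathbf v=\tilde{\mathbf v}-iq\nabla_\perp(\nabla_\perp^2)^{-1}v_z+v_z\mathbf e_z ,$$

with $\tilde{\mathbf v}$ planar and solenoidal, and likewise for $\mathbf b$. The Neumann problem for $p$ also remains regular at $q=0$. In these variables $\mathcal L$ has a fixed domain and a compact resolvent, and it depends analytically on $(\varepsilon,q,\gamma)$ near the origin.

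By Sec. III A and condition (8), zero is at the origin a semisimple triple eigenvalue in the bending sector. The eigenvectors are a shift of the islands, a uniform flow and a uniform field:

$$e_1=\partial_\varepsilon\partial_y(\mathbf V,\mathbf B)|_{\varepsilon=0},\qquad e_2=(\mathbf e_y,0),\qquad e_3=(0,\mathbf e_y).$$

Let $N_j$ be the dual left eigenvectors. In particular $N_2Z=\langle v_y\rangle$ and $N_3Z=\langle b_y\rangle$.

For small $(\sigma,\varepsilon,q,\gamma)$ and given $c\in\mathbb C^3$, the bordered problem

$$(\mathcal L-\sigma)Z=\sum_jr_je_j,\qquad N_jZ=c_j\tag{16}$$

has a unique solution $(Z,r)$, which is analytic in the parameters. Write $r=Mc$. The small eigenvalues of $\mathcal L$, with their algebraic multiplicities, are the zeros of $\det M$ [17]. At the origin $M$ is $-\sigma$ times the identity.

Averaging the $y$ components of Eq. (16) gives two rows exactly:

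$$r_2=-(\sigma+\nu q^2)c_2+i\gamma c_3-iq\langle V_yv_z-B_yb_z\rangle,\tag{17}$$

$$r_3=-\sigma c_3+i\gamma c_2-q^2\langle\eta b_y\rangle+iq\langle V_yb_z-B_yv_z\rangle.\tag{18}$$

Three symmetries restrict $M$:

- The reflection $z\to-z$ makes it even in $q$ at fixed $\gamma$.
- The reflection $x\to-x$, combined with $\mathbf B\to-\mathbf B$, reverses $\gamma$ and $e_3$.
- The shift by half a period reverses $\varepsilon$ and $e_1$.

Give $\varepsilon$ and $q$ the weight 1, give $\sigma$ and $\gamma$ the weight 2, and let $O_n$ denote a power series with terms of weight at least $n$. We claim that

$$M=\begin{pmatrix}-\sigma-Dq^2+O_4&-\varepsilon+O_3&O_3\\ -\Gamma\varepsilon q^2+O_5&-\sigma-\nu q^2+O_4&i\gamma+O_4\\ O_5&i\gamma+O_4&-\sigma-\bar\eta q^2+O_4\end{pmatrix},\tag{19}$$

where $\bar\eta=\langle\eta\rangle$ and the constants are evaluated at $\varepsilon=0$.

For the first row, set $\sigma=q=\gamma=0$. Translation invariance gives $\mathcal L\,\partial_y(\mathbf V,\mathbf B)=0$, so $M_{11}$ has no $\varepsilon^2$ term. Its $q^2$ term follows from Eq. (7). Galilean invariance gives $\mathcal Le_2=-\partial_y(\mathbf V,\mathbf B)$, which determines $M_{12}$. The entry $M_{13}$ is odd in both $\varepsilon$ and $\gamma$.

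At $\varepsilon=\gamma=0$ the fields $v_y(x)$, $b_y(x)$ form an invariant subspace, because their Lorentz force is a gradient. On this subspace $v_z=b_z=0$ and $b_y=c_3+O(q^2)$. Equations (17) and (18) and the symmetries then give the lower right $2\times2$ block.

The entries $M_{21}$ and $M_{31}$ contain a factor $q$, hence a factor $q^2$, and they are odd in $\varepsilon$. The entry $M_{31}$ is also odd in $\gamma$, so it is $O_5$.

It remains to find $M_{21}$. Put $\sigma=\gamma=0$. At $q=0$, Eq. (16) is solved by $Z=\partial_y(\mathbf V,\mathbf B)$, with $p=\partial_yP$, $r=0$ and $c=(\varepsilon+O(\varepsilon^3),0,0)$. Continue this solution in $q$ at fixed $c$. The $e_j$ have no $z$ components, so the $z$ components of Eq. (16) read

$$\mathcal A(v_z,b_z)=-iq\,(p,\eta'b_x)-q^2(\nu v_z,\eta b_z).$$

Comparison with Eq. (10) gives $(v_z,b_z)=-iq(W,H)+O(q^2)$. Equation (17) then gives $r_2=\Sigma q^2+O(q^3)$. Together with Eq. (14), this completes the proof of Eq. (19).

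Taking the determinant, we arrive at the dispersion relation

$$(\sigma+Dq^2)\big[(\sigma+\nu q^2)(\sigma+\bar\eta q^2)+G^2q^2\big]-\Gamma\varepsilon^2q^2(\sigma+\bar\eta q^2)=O_8 .\tag{20}$$

To use it uniformly as $q\to0$ we need the structure of the remainder. By the Weierstrass preparation theorem, the three small eigenvalues are the roots of $\sigma^3+a_2\sigma^2+a_1\sigma+a_0$. The $a_j$ are analytic and even in each of $\varepsilon$, $q$ and $G$. They are real, because complex conjugation only reverses $q$.

At $q=0$, Eqs. (17) and (18) and translation invariance make zero a triple root. Every $a_j$ is therefore divisible by $q^2$. At $\sigma=0$ the first column of $M$ is $O(q^2)$, and the other entries of rows 2 and 3 are $O(q)$. Thus $a_0=O(q^3)$, and by evenness $a_0=O(q^4)$.

Let $\delta^2=\varepsilon^2+q^2+G^2$. Scaling $\sigma$ with $\delta^2$ in Eq. (20) and applying Hurwitz's theorem identifies the leading terms:

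$$\begin{aligned}a_2&=q^2\,[D+\nu+\bar\eta+O(\delta^2)],\\ a_1&=q^2\,[(D\nu+D\bar\eta+\nu\bar\eta)q^2+G^2-\Gamma\varepsilon^2+O(\delta^4)],\\ a_0&=q^4\,[D\nu\bar\eta\,q^2+DG^2-\bar\eta\,\Gamma\varepsilon^2+O(\delta^4)].\end{aligned}\tag{21}$$

It follows that

$$a_2a_1-a_0=q^4\big[(D+\nu)(D+\bar\eta)(\nu+\bar\eta)q^2+(\nu+\bar\eta)G^2-(D+\nu)\Gamma\varepsilon^2+O(\delta^4)\big].\tag{22}$$

No assumption on the sign of $\Gamma$ has been used so far. From now on let $\Gamma>0$, as in cases (a)–(c).

### D. 3D secondary instability without a guide field

Let $G=0$. By the implicit function theorem, $a_0$ changes sign at

$$q_*=|\varepsilon|\sqrt{\frac{\Gamma}{\nu D}}\;\big[1+O(\varepsilon^2)\big].\tag{23}$$

For $0<|q|<q_*$ we have $a_0<0$, so the cubic has a positive root. **For every sufficiently small $\varepsilon\ne0$, the steady state (9) therefore has a real positive eigenvalue at each wave number $0<|q|<q_*$.** For the parameters (3) this is the conjecture of Ref. [4].

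For small $|q|>q_*$, the quantities $a_2$, $a_0$ and $a_2a_1-a_0$ are positive. By the Routh–Hurwitz criterion all three modes are then damped, so the cutoff (23) is sharp.

In a box with period $L_z>2\pi/q_*$ the system is semilinear parabolic and its linearization has a positive eigenvalue. The state is thus also nonlinearly unstable in the sense of Lyapunov [18].

To leading order the growing root solves $(\sigma+Dq^2)(\sigma+\nu q^2)=\Gamma\varepsilon^2q^2$. Dividing by $q^2$ and maximizing $\sigma$, we find

$$\sigma_{\max}=\frac{\Gamma\varepsilon^2}{(\sqrt\nu+\sqrt D)^2}\,[1+o(1)].\tag{24}$$

The mechanism can be read off Eq. (19). Because its tension is negative, a bent chain drives a mean flow in the direction of its displacement. The flow carries the islands along and increases the bend.

If $Ha_2>0$, the shortest unstable wavelength diverges like $(Ha-Ha_c)^{-1/2}$. The ratio of the secondary to the primary growth rate tends to a finite positive limit. Both conclusions are consistent with Ref. [4], where the shortest unstable wavelength increased toward onset and the ratio was about five.

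### E. Stabilization by a guide field

Define

$$G_c^2=\Gamma\varepsilon^2\,\max\left\{\frac{\bar\eta}{D},\ \frac{D+\nu}{\bar\eta+\nu}\right\},\tag{25}$$

and fix $0<\kappa<1$. The following statements hold for small $\delta$ and $\varepsilon\neq0$.

If $|G|\le(1-\kappa)G_c$, then $a_0$ or $a_2a_1-a_0$ is negative for all sufficiently small $q\ne0$. In the first case there is a positive root. In the second case some root has positive real part, since

$$a_2a_1-a_0=-(\sigma_1+\sigma_2)(\sigma_1+\sigma_3)(\sigma_2+\sigma_3).$$

The state is therefore unstable.

If $|G|\ge(1+\kappa)G_c$, the brackets in $a_0$ and in Eq. (22) exceed a positive multiple of $\delta^2$. All three modes are then damped, uniformly down to arbitrarily small $q\ne0$.

**Thus $G_c$ is the asymptotically exact stabilizing field for the bending modes.** The loss of stability is stationary for $\bar\eta>D$ and oscillatory for $\bar\eta<D$.

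The remaining modes can be controlled under two further assumptions. Suppose that the bifurcation is supercritical, $Ha_2>0$, and that $Ha_c(nk)>Ha_c(k)$ for $n\ge2$. Then there is a $G_0>0$ such that, for small $\varepsilon\neq0$ and $(1+\kappa)G_c\le|G|\le G_0$, every mode with $q\ne0$ and period $2\pi/k$ in $y$ is damped. We distinguish three ranges of $q$.

For small $q$, only the second sector remains to be examined. There the divergence conditions force $\langle v_z\rangle=\langle b_z\rangle=0$, and the mean pressure merely cancels the mean $z$ force. On such fields $\mathcal L$ is again analytic. Its only critical eigenvalue at the origin is the simple one of the amplitude mode. This eigenvalue is even in $\varepsilon$, $q$ and $\gamma$. By Eq. (7) and the exchange-of-stability formula [16], it equals

$$-2Ha_2\,\varepsilon^2\,\partial\sigma/\partial Ha-Dq^2+O_4<0 .$$

For $q$ in a compact set not containing zero, the equilibrium at $\varepsilon=G=0$ is strictly stable. Indeed, the harmonic $n\ge1$ has coupling constant

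$$nk\,Ha_c(k)\le R_c(nk)<R_c\big(\sqrt{n^2k^2+q^2}\big),$$

and the harmonic $n=0$ has coupling constant zero. Strict stability persists for small $\varepsilon$ and $G$.

For large $q$, the energy equation gives $\operatorname{Re}\sigma\le C-\min(\nu,\eta_0)q^2<0$.

## IV. SUMMARY AND OUTLOOK

We have analyzed the tearing-mode state of the driven sheet pinch near the point where it bifurcates.

(1) The Harris equilibrium loses stability through a real eigenvalue, at the threshold given by the variational formula (5). Unless a harmonic is marginal simultaneously, a branch of steady island chains bifurcates there.

(2) Long-wave bending of a chain obeys the dispersion relation (20). In cases (a)–(c) the tension is negative, and without a guide field the chain is 3D unstable from onset. For the configuration of Ref. [4] this is proved without numerical input from that paper. The cutoff wave number and the maximum growth rate are given by Eqs. (23) and (24).

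(3) The guide field needed to suppress the bending instability is proportional to the amplitude of the tearing mode. It is given by Eq. (25).

The results are asymptotic in the amplitude, and we have not estimated how small $\varepsilon$ must be. The sign of $\Gamma$ outside cases (a)–(c) remains open. We have not determined the sign of $Ha_2$. It is not needed for the instability or for Eqs. (23)–(25), and the computations of Ref. [4] indicate that it is positive for the parameters (3).

The nonlinear saturation of the bending mode is also left open. The tension (11) is defined for 2D steady states of any amplitude, so it may be of use in following the instability away from onset.

## APPENDIX: SIGN OF THE TENSION

We use $F\in(-1,1)$ as a second coordinate and denote $d/dF$ by a dot. Let

$$[f_1,f_2]=\int\cosh^2x\,(f_1'f_2'+k^2f_1f_2),\qquad X=\|w\|,\qquad Y=[h,h]^{1/2}.$$

The plan is to show that $I$ is dominated by $\rho_0(X^2+Y^2-2\mu)$, and then to bound $X$ and $Y$ from below.

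### 1. An identity for $I$

Multiplying Eqs. (12) and (13) by $w$ and $h$ and adding gives

$$R(\psi,w)+R(\phi,h)=X^2+Y^2 .$$

An integration by parts gives

$$R\int\rho F'(\phi\psi)'=((1+2\rho)u,\psi).$$

Put $g=\Lambda F'/F$. Multiplying Eq. (13) by $g\psi$ gives

$$R(\Lambda\psi,w)=[h,g\psi]-(\Lambda F'F^{-2}u,\psi).$$

Insert these relations and $\rho=\rho_0-\Lambda$ into Eq. (15), and note that $\dot g=1-\Lambda(1+F^{-2})$. The result is

$$\begin{aligned}I={}&\rho_0(X^2+Y^2-2\mu)-[h,g\psi]-(\Lambda u/F,h)-(\dot gu,\psi)\\&+\int\psi'(\psi'-h)+\frac1{Pm}\int\phi'(w-\phi').\end{aligned}\tag{A1}$$

We estimate the last five terms. We have $\max\psi^2\le\mu/(2k)$, and $(u,u)\le2\mu$ by Eq. (6).

Since $\ln(1+t^2)\le|t|$, we have $g^2\cosh^2x=(\Lambda/\sinh x)^2\le1/4$. The power series

$$-\ddot g=\sum_{n\ge1}\frac{2n+1}{n+1}F^{2n-1}$$

shows that $0\le-g\ddot g\le2\Lambda$. Consequently

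$$\int_{-1}^1\dot g^2\,dF=-\int_{-1}^1g\ddot g\,dF\le4(1-\ln2)<1.228 .$$

An integration by parts gives

$$[g\psi,g\psi]=\int g^2\cosh^2x\,(\psi'^2+k^2\psi^2)-(g\ddot g\psi,\psi).$$

Because $h$ is odd, $h^2\le|F|\,Y^2/2$. Also $\int_0^1\Lambda^2\,dF/F=\zeta(3)/4$. The Cauchy–Schwarz inequality now yields

$$\begin{gathered}|[h,g\psi]|\le\Big(\frac14+\frac{0.614}k\Big)^{1/2}\sqrt\mu\,Y,\qquad |(\Lambda u/F,h)|\le0.776\sqrt\mu\,Y,\\ |(\dot gu,\psi)|\le\Big(\frac{1.228}k\Big)^{1/2}\mu .\end{gathered}\tag{A2}$$

Write $Y^2=Y_1^2+Y_0^2$, where $Y_1^2=\int\cosh^2x\,h'^2$. From $2h(\ell)=\operatorname{sech}^2\ell\int(\cosh^2x\,h)'$ we obtain

$$2|h(\ell)|\le\tau\,(Y_1+2Y_0/k),\qquad \tau=\operatorname{sech}^2\ell\,(\ell+\sinh\ell\cosh\ell)^{1/2}.\tag{A3}$$

For $\ell\ge5$ we have $\tau\le1.0005\operatorname{sech}\ell<0.01349$.

Extend $\psi$ by zero, and let $\psi_m$ be its mean over $-1<F<1$. Then $|\psi_m|\le2^{-1/2}$. Since $\psi$ is even, its Legendre expansion gives

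$$\int_{-1}^1(\psi-\psi_m)^2\,dF\le\frac16\int\psi'^2 .$$

Furthermore $\int\psi'h=-\int(\psi-\psi_m)h'-2\psi_mh(\ell)$. Completing the square gives

$$\int\psi'(\psi'-h)\ge-\frac{Y^2}{24}-\tau\Big(\frac12+\frac2{k^2}\Big)^{1/2}Y .\tag{A4}$$

Finally $\int\phi'=0$, so $w$ may be replaced by its deviation from its mean. Completing the square and expanding the even function $w$ in cosines gives

$$\int\phi'(w-\phi')\ge-\frac{X^2}{4(k^2+\pi^2/\ell^2)} .\tag{A5}$$

### 2. Bounds on the marginal mode

The function $f=\sinh k\rho$ vanishes on the walls and satisfies $Tf=k^2f+k\cosh k\rho$. Let $E$ denote the average over the slab with weight $F'$. The Rayleigh quotient of $f$ is

$$k^2+k\,\frac{E\sqrt{f^4+f^2}}{Ef^2}\le k^2+k\Big(1+\frac1{Ef^2}\Big)^{1/2},$$

by concavity of $\sqrt{t^2+t}$. By convexity, $Ef^2\ge\sinh^2(kE\rho)$. Moreover $E\rho\ge\rho_0-(1-\ln2)\ge\ell-1$. Hence, for $\ell>1$,

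$$\mu_0\le k^2+k\coth k(\ell-1).\tag{A6}$$

On even functions $(T-\mu_0)(T-m_2)\ge0$, which is the inequality underlying Temple's bound [19]. Applied to $\psi$, and combined with $(u,u)\le2\mu$, it gives

$$\mu\le\frac{\mu_0m_2}{\mu_0+m_2-2}.$$

The right-hand side is increasing and concave in $\mu_0$. Its tangent at $\mu_0=m_0$, together with Eq. (A6), yields

$$\mu\le\frac{k(k+3)}2+\omega,\qquad \omega=\frac{(k+3)(k+4)}{4(k+1)(k+2)}\,\frac{2k}{e^{2k(\ell-1)}-1}.\tag{A7}$$

Let $\alpha\propto\operatorname{sech}^kx$ be the positive normalized ground state of $T_\infty$, and put $J=(\psi,\alpha)$. Since $\mu\ge m_0J^2+m_2(1-J^2)$,

$$1-J^2\le\frac{k(1-k)/2+\omega}{4k+6}.\tag{A8}$$

Next we bound $R$ from below. For $u$ extended by zero, the variational principle gives $(u,T^{-1}u)\le(u,T_\infty^{-1}u)$. Since $m_1>2$, Eq. (6) then gives

$$\int(\Delta\phi)^2\le(2/m_0-1)\,(u,\alpha)^2 .$$

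Let $\chi$ solve $-\Delta\chi=FF'\alpha$ with Dirichlet conditions, so that $(u,\alpha)=-R\int\chi\,\Delta\phi$. We have $T_\infty(F\alpha)=m_1F\alpha$. The maximum principle on $(0,\ell)$ therefore gives $|\chi|\le|F|\alpha/m_1$. Also $\int_{-\infty}^\infty F^2\alpha^2\,dx=1/(2k)$. Combining these facts, we find for every $\ell$

$$R^2\ge R_0^2(k)=\frac{2k^2(k+1)^3(k+2)}{1-k}.\tag{A9}$$

### 3. A lower bound on $X$ and $Y$

Let $\ell\ge5$. Multiplying Eq. (12) by $\alpha$ and using $\|\alpha\|^2\le m_0$ gives

$$|J|\le\frac{\sqrt{m_0}}R\,X+\Big|\int F\alpha h\Big| .$$

Let $\alpha_m$ be the mean of $\alpha$ over $-1<F<1$. Since $F\alpha=-\alpha'/k$,

$$k\int F\alpha h=\int(\alpha-\alpha_m)h'+2\,[\alpha_m-\alpha(\ell)]\,h(\ell).$$

We have $\alpha_m\le2^{-1/2}\le\alpha(0)$. Jensen's inequality gives $\alpha_m\ge\alpha(0)e^{-k(1-\ln2)}\ge\alpha(\ell)$. Thus

$$0\le\frac{\alpha_m-\alpha(\ell)}k\le j=\frac{1-\operatorname{sech}^k\ell}{\sqrt2\,k}.$$

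We also need $\int_{-1}^1(\alpha-\alpha_m)^2\,dF=1-2\alpha_m^2$. The integrals of powers of $1-F^2$ are beta functions, and the product formula for the gamma function gives

$$1-2\alpha_m^2\le-\ln(2\alpha_m^2)=\sum_{n\ge2}(-1)^n\ln\Big(1+\frac{k^2}{n(n+2k)}\Big)\le k^2\sum_{n\ge2}\frac{(-1)^n}{n(n+2k)} .$$

The last step pairs consecutive terms. Now

$$\frac{1+k}{n(n+2k)}=\frac1{n^2}+\frac{k(n-2)}{n^2(n+2k)} .$$

For $k\le1$ the last fraction decreases with $n\ge3$, so its alternating sum is negative. Hence

$$1-2\alpha_m^2\le\Big(1-\frac{\pi^2}{12}\Big)\frac{k^2}{1+k}<\frac{0.178\,k^2}{1+k}.$$

Together with Eqs. (A3) and (A9), this gives $|J|\le\sqrt{p_1}\,X+\sqrt{p_2}\,Y$, where

$$p_1=\frac{1-k}{2k(k+1)^2(k+2)},\qquad p_2=\Big(\sqrt{\frac{0.178}{1+k}}+j\tau\Big)^2+\Big(\frac{2j\tau}k\Big)^2 .$$

For any $t_1,t_2>0$ it follows that

$$t_1X^2+t_2Y^2\ge\frac{J^2}{p_1/t_1+p_2/t_2}.\tag{A10}$$

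### 4. Case (a): $\ell\ge5$, $k\ge3/10$, $k\,Pm\ge3/10$

Here $\rho_0\ge4.306$, $\rho_0\ge0.8613\,\ell$ and $\mu\ge m_0\ge0.39$.

Since $k^2+\pi^2/\ell^2\ge2\pi k/\ell$, Eq. (A5) shows that the last term of Eq. (A1) is at least $-0.154\rho_0X^2$.

The terms linear in $Y$ in Eqs. (A2) and (A4) add up to at most

$$(1.516+0.776+0.103)\sqrt\mu\,Y\le2.4\sqrt\mu\,Y\le\rho_0\,(Y^2/4+0.311\mu).$$

Moreover $Y^2/24\le0.01\rho_0Y^2$ and $(1.228/k)^{1/2}\le0.47\rho_0$. Therefore

$$I/\rho_0\ge0.846X^2+0.74Y^2-2.781\mu .\tag{A11}$$

The quantities $\omega$ and $j\operatorname{sech}\ell$ decrease with both $k$ and $\ell$ in this range. Evaluating them at $k=0.3$, $\ell=5$ gives $\omega\le0.072$ and $j\tau\le0.0231$. Hence

$$\mu\le\mu_+=\frac{k(k+3)}2+0.072,\qquad J^2\ge0.972,\qquad p_2\le\frac{0.207}{1+k}+\frac{0.00214}{k^2}.$$

It follows that

$$\mu\Big(\frac{p_1}{0.846}+\frac{p_2}{0.74}\Big)\le1.183\,\mu_+p_1+0.28\,\frac{\mu_+}{1+k}+0.0029\,\frac{\mu_+}{k^2}.\tag{A12}$$

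The function

$$\mu_+p_1=\Big[\frac{k+3}{4(k+2)}+\frac{0.036}{k(k+2)}\Big]\frac{1-k}{(1+k)^2}$$

is a product of nonnegative decreasing convex functions, and so it is convex. The function $\mu_+/k^2$ is convex as well. The function

$$\frac{\mu_+}{1+k}=\frac{k+2}2-\frac{0.928}{1+k}$$

is concave, and we bound it by its tangent at $k=0.3$.

The resulting majorant of (A12) is convex on $[0.3,1]$. Its values are below $0.342$ at $k=0.3$ and below $0.334$ at $k=1$. Thus (A12) is at most $0.342$ throughout the interval. Equations (A10) and (A11) now give

$$I\ge\rho_0\mu\Big(\frac{0.972}{0.342}-2.781\Big)>0.06\,\rho_0\mu>0 .$$

### 5. Case (b): $\ell\to\infty$

Fix $k$ and $Pm$. Then $\rho_0\to\infty$, while $\omega$ and $j\tau$ tend to zero. Equations (A1)–(A5) give

$$I/\rho_0\ge[1-o(1)]\,(X^2+Y^2)-2\mu-o(1).$$

By Eq. (A8), $J^2\ge47/48-o(1)$. By Eq. (A7),

$$2\mu(p_1+p_2)\le\frac{(k+3)(1-k)}{2(k+1)^2(k+2)}+\frac{0.178\,k(k+3)}{k+1}+o(1).$$

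The first term is at most $\frac34(1-k)$ and the second at most $0.534k$, so their sum is at most $3/4$. Equation (A10) then gives

$$X^2+Y^2\ge2\mu\,[47/36-o(1)].$$

Since $\mu\ge m_0>0$, we have $I>0$ for large $\ell$.

### 6. Case (c): $k\to k_{\max}$

Fix $\ell$ and $Pm$. Now $R\to\infty$, and $\mu_0\le\mu<2$ with $\mu_0\to2$. Up to a sign, $\psi$ therefore converges in $L^2$ to the positive ground state $\psi_0$ of $T$ at $k_{\max}$.

By Eq. (6), $\psi$ and $\phi$ remain bounded in $H^1$. Equations (A1) and (A2) thus give

$$I\ge\rho_0(X^2+Y^2)-C\,(1+X+Y).$$

Suppose that $X$ and $Y$ stayed bounded along some sequence. Along a subsequence, $h$ would converge uniformly to a continuous function $h_\infty$. Dividing Eq. (12) by $R$ and passing to the limit would give $Fh_\infty=\pm F'\psi_0$, which is impossible at $x=0$. Hence $X^2+Y^2\to\infty$, and $I>0$ near $k_{\max}$.

### 7. Harmonics for $\ell=5$, $k=\pi/10$

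Since $4k>1$, only $n=2$ and $n=3$ need to be checked in condition (8). Equation (A9) gives

$$R_c^2(2k)/4>6.02,\qquad R_c^2(3k)/9>70 .$$

For an upper bound on $R_c(k)$ we use Eq. (5) with the trial function $\tilde\phi=\sin2kx+0.1\sin4kx$. We also use

$$(F\tilde\phi,T^{-1}F\tilde\phi)\ge\frac{(F\tilde\phi,f)^2}{\|f\|^2},\qquad f=\cos kx .$$

Here $\|f\|^2=10k^2<0.987$ and $\int(\Delta\tilde\phi)^2=139.45\,k^4<1.359$.

With $S(t)=\pi t/\sinh(\pi t/2)$, the required integrals over the whole line are

$$\int_{-\infty}^\infty FF'\sin tx\,dx=\frac t2\,S(t),\qquad \int_{-\infty}^\infty F^2F'\cos tx\,dx=\frac{2-t^2}6\,S(t).$$

The region $|x|>5$ contributes less than $3\times10^{-4}$ to $(F\tilde\phi,f)$, and it contributes positively to $(F\tilde\phi,F\tilde\phi)$. One finds $(F\tilde\phi,f)>0.5519$ and $(F\tilde\phi,F\tilde\phi)<0.361$. Hence $R_c^2(k)<5.4$, and so $Ha_c(nk)>Ha_c(k)$ for all $n\ge2$.
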